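\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,listings}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\e}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\AL}{\mathcal{A}_{\equiv_L}}
\newcommand{\Ls}{L^{\mathit{sf}}}
\newcommand{\sfl}{\mathit{sf}_L}
\newcommand{\FindPointed}{\mathit{FindPointed}}

\begin{document}

\title[Learning History-Deterministic Co-Büchi Automata]
{Learning Minimal History-Deterministic Co-Büchi Automata: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Löding and Walukiewicz (2025) described the minimal history-deterministic
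co-Büchi automaton of a language by a congruence on pairs of words, and showed
that it can be learned passively in polynomial time and from polynomial data.
We give a short, self-contained proof of both results. The hardest step of the
original argument is the search for a pointed pair of polynomial length. We
carry it out by a single loop, in which the pair grows additively and whose
analysis amounts to counting pairs of states.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A passive learner receives words labeled as positive or negative, and has to
produce an automaton that agrees with the labels. Gold~\cite{Gol78} showed that
minimal DFAs can be learned in polynomial time and from polynomial data: every
regular language has a small set of examples that forces the correct answer,
whatever other correct examples come with it. For automata on infinite words
such results are rare, because the right congruence of a language no longer
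determines an automaton for it.

History-deterministic co-Büchi automata with transition-based acceptance are
an exception. They have canonical minimal forms~\cite{AK22}. Löding and
Walukiewicz~\cite{LW25} obtained a minimal automaton $\AL$ directly from the
language $L$, taking as states the classes of so-called pointed pairs of words.
Their main theorem says that $\AL$ can be learned in polynomial time and from
polynomial data. We give a simpler proof of this theorem, including the
structure theory on which it rests.

\medskip\noindent
\textbf{Contribution 1} \textit{We derive the correctness and minimality of
$\AL$, together with the length bounds needed for learning, from an extremal
choice and one pumping lemma.}
\medskip

We take a smallest automaton of a convenient shape and observe that each of its
states has a short synchronizing word. That this automaton is $\AL$ then takes
a few lines. No separate study of the congruence is needed.

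\medskip\noindent
\textbf{Contribution 2} \textit{We give a simpler passive learner with the same
guarantees as the one in~\cite{LW25}: it is consistent, it runs in polynomial
time, and it learns $\AL$ from polynomial data for every co-Büchi language $L$.}
\medskip

The difficulty is to find a pointed pair. A word $v$ acts on the states of $\AL$
as a partial function, and the task is essentially to prolong $v$ until its
image is a single state. In~\cite{LW25} this is done by steps of the form
$v\mapsto vxv$, which double the length. Keeping the result short requires a
distinction between single- and double-supported pairs, a separate loop for each
kind, and an acceleration lemma that balances the growth of the word against the
shrinking of its image.

We never duplicate $v$. Call a word dead if its image is empty. If $xv$ and $vy$
are not dead but $xvy$ is, then $vy$ has a smaller non-empty image than $v$. The
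obstacle is that being dead is a statement about \emph{all} continuations of a
word, so examples cannot certify it. We therefore search for $x,y$ using only a
finite set $T$ of continuations, and afterwards check the one candidate that the
search returns. If the candidate is wrong, the evidence against it is added to
$T$. With $n$ states, and after the first $n$ rounds, each such mistake makes
$T$ connect a new pair of states. So there are only $O(n^2)$ mistakes.

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:automaton}
treats the canonical automaton. Section~\ref{sec:learning} gives an idealized
learner that asks queries, and turns it into a passive one by a single
simulation argument.

\subsection{Related Work}

The closest work is~\cite{LW25}, which contains the only earlier proof of the
learning theorem that we know of. From it we take the definition of $\AL$,
central sequences, the sets $\theta(u,v)$ with their relation to pointed pairs,
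and the plan of learning one component at a time from a pointed pair. We reprove
what we use. The main new ingredient is the procedure of
Section~\ref{sub:pointed}. It replaces the two loops of
\cite[Section~4.5]{LW25}, along with the four lemmas and the length recurrence
specific to them.

The two ways of removing states in Lemma~\ref{lem:structure} are the safe
minimization and safe centralization of Abu Radi and Kupferman~\cite{AK22}. The
strategy in Lemma~\ref{lem:threads} goes back to Kuperberg and
Skrzypczak~\cite{KS15}, and Lemma~\ref{lem:minimal} is a variant of the
minimality arguments of~\cite{AK22,LW25}. Our automata over a frame are
essentially the two-layer case of the layered automata of Casares, Löding and
Walukiewicz~\cite{CLW26}, who extend the congruence description to all
$\omega$-regular languages. Lemma~\ref{lem:pump} adapts the usual greedy
construction of synchronizing words; see~\cite{Epp90}, and~\cite{CF21} for
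partial transition functions.

Turning a query algorithm into a passive learner by recording the examples seen
in one run is an idea of Goldman and Mathias~\cite{GM96}. For $\omega$-automata
it appears in \cite[Proposition~13]{BL21}. Enlarging a set of tests after each
wrong guess is familiar from Angluin's algorithm~\cite{Ang87}. Passive learners
for deterministic $\omega$-automata, with polynomial data bounds for restricted
classes of languages, are given in~\cite{AFS20,BL21,BL24}.

\section{Preliminaries}\label{sec:prelim}

Let $\Sigma$ be a finite, non-empty, ordered alphabet. A \emph{co-Büchi
automaton} has finitely many states, some of them initial, and transitions that
carry a letter and a rank, $1$ or $2$. A run is accepting if it takes finitely
many $1$-transitions. A path is \emph{safe} if it takes none. The automaton is
\emph{history-deterministic} if there is a \emph{strategy} $\sigma$ assigning to
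every $h\in\Sigma^*$ a run $\sigma(h)$ on $h$ from an initial state, such that
$\sigma(ha)$ prolongs $\sigma(h)$ and the limit of these runs is accepting on
every accepted word. A \emph{co-Büchi language} is the language of a co-Büchi
automaton. Every such language is accepted by a deterministic co-Büchi
automaton~\cite{MH84}. This is the only outside result we use.

\begin{defi}
A \emph{frame} is a finite, complete, deterministic transition system over
$\Sigma$ with an initial state. We call its states \emph{classes}. We write
$c\cdot x$ for the class reached from $c$ on $x$, and $[x]$ for the class
reached from the initial one.

An \emph{automaton over the frame} is given by a finite set $Q$, partitioned
into non-empty sets $Q_c$ indexed by the classes, and a partial function
$(q,a)\mapsto q\cdot a$ that sends states of $Q_c$ into $Q_{c\cdot a}$. Its
initial states are those of $Q_{[\e]}$. On a letter $a$ it has a $2$-transition
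from $q$ to $q\cdot a$ whenever this is defined, and a $1$-transition from every
state of $Q_c$ to every state of $Q_{c\cdot a}$.
\end{defi}

We extend the partial function to words and to sets of states. Note that
$|P\cdot x|\le|P|$, with strict inequality if $p\cdot x$ is undefined for some
$p\in P$. We say that $q$ \emph{reads} $x$ if $q\cdot x$ is defined, and that
$x$ \emph{fixes} $q$ if $q\cdot x=q$. The \emph{safe language} $\Ls(q)$ is the
set of words that $q$ reads.

A \emph{thread} on a word $a_0a_1\cdots$ is a pair $(i,q)$ with
$q\in Q_{[a_0\cdots a_{i-1}]}$. It is \emph{alive} at time $j\ge i$ if its
\emph{position} $q\cdot a_i\cdots a_{j-1}$ is defined, and it is \emph{infinite}
if it is alive at all times $j\ge i$.

\begin{lem}\label{lem:threads}
An automaton over a frame accepts exactly the words that have an infinite
thread, and it is history-deterministic.
\end{lem}
\begin{proof}
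A run from an initial state is in $Q_{[h]}$ after reading $h$, so an accepting
run yields an infinite thread. For the converse, order the threads by starting
time and then by a fixed order on $Q$. Consider the strategy that is always at
the position of the first thread alive. Such a thread exists because the sets
$Q_c$ are non-empty. The strategy takes a $2$-transition when this thread stays
the same, and a $1$-transition otherwise. If there is an infinite thread, then
the finitely many threads preceding the first infinite one all die. So the
strategy eventually follows one thread forever, and accepts.
\end{proof}

\section{Canonical Automaton}\label{sec:automaton}

From now on $L\subseteq\Sigma^\omega$ is a co-Büchi language.

\subsection{Definition of $\AL$}

Write $u\sim_L u'$ if $u^{-1}L=u'^{-1}L$. We call a pair of finite words $(u,v)$
\emph{good} if
\[
  uv\sim_L u,\qquad\text{and}\qquad v=\e\ \text{ or }\ uv^\omega\in L .
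\]
In these terms, the definitions of~\cite{LW25} read as follows.

\begin{defi}
Write $(u,v)\approx_L\bot$ if there is no $s$ such that $(u,vs)$ is good, and
let $\sfl(u,v)=\{x:(u,vx)\not\approx_L\bot\}$. Put $(u,v)\equiv_L(u',v')$ if
$uv\sim_L u'v'$ and $\sfl(u,v)=\sfl(u',v')$. A pair $(u,v)\not\approx_L\bot$ is
\emph{pointed} if $\sfl(u_1,u_2v)=\sfl(u,v)$ whenever $u_1u_2\sim_L u$ and
$(u_1,u_2v)\not\approx_L\bot$.

The states of $\AL$ are the $\equiv_L$-classes $[u,v]$ of pointed pairs. The
state $[u,v]$ is initial if $uv\sim_L\e$. On a letter $a$ it has a
$2$-transition to $[u,va]$ if $(u,va)\not\approx_L\bot$, and a $1$-transition to
every state $[u',v']$ with $u'v'\sim_L uva$.
\end{defi}

\begin{exa}\label{ex:running}
Let $L$ consist of the words over $\{\mathtt a,\mathtt b,\mathtt c\}$ in which
the factors $\mathtt{ba}$, $\mathtt{ac}$, $\mathtt{cc}$ occur finitely often.
There is one $\sim_L$-class. A pair $(u,v)$ is pointed iff $v$ is non-empty and
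avoids these factors. So $\AL$ has a state $p$ for the words $v$ ending in
$\mathtt a$ or $\mathtt c$, and a state $q$ for those ending in $\mathtt b$. The
$2$-transitions are
$p\xrightarrow{\mathtt a}p\xrightarrow{\mathtt b}q\xrightarrow{\mathtt b}q
\xrightarrow{\mathtt c}p$.
\end{exa}

\begin{thm}[\cite{LW25}]\label{thm:canonical}
$\AL$ is a history-deterministic co-Büchi automaton for $L$, and no such
automaton has fewer states.
\end{thm}

The theorem follows from Proposition~\ref{prop:iso} and Lemma~\ref{lem:minimal}.

\subsection{Correctness of $\AL$}

Take a deterministic co-Büchi automaton for $L$ with all states reachable. Words
reaching the same state are $\sim_L$-equivalent, so the $\sim_L$-classes form a
frame. Put the state reached by $u$ into $Q_{[u]}$, and let the $2$-transitions
define the partial function. This gives an automaton over the frame $\sim_L$,
and it accepts $L$. Indeed, every word of $L$ has an infinite thread.
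Conversely, if a state of $Q_{[u]}$ reads all prefixes of $w\in\Sigma^\omega$,
then $u'w\in L$ for some $u'\sim_L u$, and so $uw\in L$.

Among the automata over $\sim_L$ that accept $L$, \emph{let $\A$ be one with the
fewest states and, subject to this, the fewest $2$-transitions}. Let $n$ be its
number of states. There are at most $n$ classes. The notations $Q_c$, $q\cdot x$
and $\Ls(q)$ refer to $\A$ from here on.

\begin{lem}\label{lem:structure}\leavevmode
\begin{enumerate}
\item If $p\cdot x=q$, then $q\cdot y=p$ for some $y$ with $|y|<n$. Thus the
graph of $2$-transitions is a disjoint union of strongly connected
\emph{components}.
\item Distinct states of the same class have distinct safe languages.
\item If $p,q$ have the same class and $\Ls(p)\subseteq\Ls(q)$, then they lie in
the same component.
\item Two distinct states of the same class can be named $p$ and $q$ so that,
for every $r$ in the component of $q$, there is a word $y$ with $q\cdot y=r$,
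$p\cdot y$ undefined, and $|y|\le 2n^2$.
\end{enumerate}
\end{lem}
\begin{proof}
If one of (1)--(3) failed, we could make $\A$ smaller without changing the set
of words that have an infinite thread.

(1) A thread uses a $2$-transition that is on no safe cycle at most once, so
such a transition could be deleted. Hence $y$ exists, and we take a shortest one.

(2) Having the same class and the same safe language is an equivalence
compatible with the partial function. Passing to the quotient preserves classes
and safe languages.

(3) Otherwise every state $p\cdot x$ in the component of $p$ has a counterpart
$q\cdot x$ outside it, of the same class and with
$\Ls(p\cdot x)\subseteq\Ls(q\cdot x)$. So this component could be deleted.

(4) By (2) we may assume that $q$ reads a word that $p$ does not read. By (1)
this word can be prolonged so as to lead from $q$ to $r$. Along a shortest such
word the pairs $(q\cdot y',p\cdot y')$, for $y'$ a prefix, are distinct. Counting
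``undefined'' as a value, there are at most $n(n+1)$ of them.
\end{proof}

The next lemma provides both the synchronizing words and, in
Section~\ref{sub:components}, the examples that separate $\sim_L$-classes.

\begin{lem}\label{lem:pump}
For a state $q$ and a class $c$, let $K=\{t: q\cdot t=q,\ c\cdot t=c\}$. There is
$t\in K$ with $|t|\le 2n^4$ such that every state of $Q_c\cdot t$ reads all
words of $K$.
\end{lem}
\begin{proof}
Start with $t=\e$. As long as some $p\in Q_c\cdot t$ fails to read some
$x\in K$, take a shortest such $x$ and replace $t$ by $tx$. This decreases
$|Q_c\cdot t|$, so it happens at most $n$ times. The triples
$(q\cdot x',c\cdot x',p\cdot x')$, for $x'$ a prefix of $x$, are distinct. Hence
$|x|<n^2(n+1)\le 2n^3$.
\end{proof}

\begin{lem}\label{lem:central}
Every state $p\in Q_c$ has a \emph{central sequence}, that is, a word $z_p$ that
fixes $p$ and satisfies $Q_c\cdot z_p=\{p\}$. One can take $|z_p|\le 4n^4$.
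\end{lem}
\begin{proof}
Choose $q\in Q_c$ such that $\Ls(q)$ contains $\Ls(p)$ and is maximal for
inclusion. Take $t$ from Lemma~\ref{lem:pump} for $q$ and $c$. Here $K$ consists
of all words fixing $q$, and every word of $\Ls(q)$ is a prefix of one of them.
So every $r\in Q_c\cdot t$ has $\Ls(r)\supseteq\Ls(q)$. By maximality and
Lemma~\ref{lem:structure}(2), $Q_c\cdot t=\{q\}$. By
Lemma~\ref{lem:structure}(3) there are $x,y$ shorter than $n$ with $p\cdot x=q$
and $q\cdot y=p$. Since $Q_c\cdot x\subseteq Q_c$, we can take $z_p=xty$.
\end{proof}

Pairs of words are related to states through the sets
\[
  \theta(u,v)=Q_{[u]}\cdot v\ \subseteq\ Q_{[uv]} .
\]

\begin{lem}\label{lem:theta}\leavevmode
\begin{enumerate}
\item $(u,v)$ is good iff $uv\sim_L u$ and $v^k$ fixes a state of $Q_{[u]}$ for
some $1\le k\le n$. In particular, $(u,v)$ is good if $v$ fixes a state of
$Q_{[u]}$.
\item $(u,v)\not\approx_L\bot$ iff $\theta(u,v)\ne\emptyset$, and in this case
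$(u,vs)$ is good for some $s$ with $|s|<n$. Consequently,
$\sfl(u,v)=\bigcup_{q\in\theta(u,v)}\Ls(q)$.
\item $(u,v)$ is pointed iff $|\theta(u,v)|=1$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The case $v=\e$ is trivial, so let $v\ne\e$ and $uv\sim_L u$. A state of
$Q_{[u]}$ fixed by $v^k$ gives an infinite thread on $uv^\omega$. Conversely, an
infinite thread is in $Q_{[u]}$ after $uv^j$ for all large $j$, and two of any
$n+1$ consecutive such positions coincide.

(2) If $(u,vs)$ is good, then by (1) some state of $Q_{[u]}$ reads $v$. If
$p\in Q_{[u]}$ reads $v$, then by Lemma~\ref{lem:structure}(1) some $vs$ with
$|s|<n$ fixes $p$.

(3) If $u_1u_2\sim_L u$, then $\theta(u_1,u_2v)\subseteq\theta(u,v)$. So by (2),
$(u,v)$ is pointed when $\theta(u,v)$ is a singleton. Conversely, let $(u,v)$ be
pointed, and consider any element $q=p\cdot v$ of the non-empty set
$\theta(u,v)$, where $p\in Q_{[u]}$. Then $uz_p\sim_L u$ and
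$\theta(u,z_pv)=\{q\}$, so $\Ls(q)=\sfl(u,z_pv)=\sfl(u,v)$. By
Lemma~\ref{lem:structure}(2) there is only one such $q$.
\end{proof}

\begin{prop}\label{prop:iso}
$\AL$ is isomorphic to $\A$. Hence it accepts $L$ and is history-deterministic.
\end{prop}
\begin{proof}
Map a pointed pair $(u,v)$ to the unique state in $\theta(u,v)$. This state has
class $[uv]$ and safe language $\sfl(u,v)$. So by Lemma~\ref{lem:structure}(2),
two pointed pairs have the same image iff they are $\equiv_L$-equivalent. Every
$p\in Q_{[u]}$ is the image of $(u,z_p)$. The $2$-transitions correspond because
$\theta(u,va)=\theta(u,v)\cdot a$. In both automata the initial states and the
$1$-transitions are determined by the classes in the same way.
\end{proof}

\subsection{Minimality of $\AL$}

\begin{lem}\label{lem:minimal}
Every history-deterministic co-Büchi automaton $\B$ for $L$ has at least $n$
states.
\end{lem}
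\begin{proof}
Let $\sigma$ be a strategy for $\B$, and let $b(h)$ be the last state of
$\sigma(h)$. The language accepted from $b(h)$ is $h^{-1}L$, so we can assign to
$b(h)$ the class $[h]$. Delete the states and transitions that $\sigma$ never
uses. Then every $a$-transition leads from a class $c$ to the class $c\cdot a$.
Next give rank $1$ to all $2$-transitions that are on no safe cycle. The safe
tail of an accepting run uses each of them at most once, so $\sigma$ still
accepts all of $L$. Now every safe path of $\B$ can be prolonged to a safe cycle.

Let $p\in Q_c$. We claim that there is a word $h$ with $[h]=c$ such that, for
all $x\in\Ls(p)$, the run $\sigma(hx)$ is safe after $h$. Otherwise start with
any word of class $c$, and repeatedly append a counterexample $x$ followed by a
word $y$ such that $xy$ fixes $p$. The limit has an infinite thread in $\A$, so
it is in $L$. But $\sigma$ takes infinitely many $1$-transitions on it, a
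contradiction.

Take such an $h$ and let $\beta(p)=b(hz_p)$, a state of class $c$. If
$x\in\Ls(p)$, then $z_px\in\Ls(p)$, so $x$ labels a safe path from $\beta(p)$.
Conversely, suppose that $x$ labels a safe path from $\beta(p)$. Then $z_px$
labels a safe path from $b(h)$, and some $z_pxs$ labels a safe cycle on $b(h)$.
So $(h,z_pxs)$ is good. By Lemma~\ref{lem:theta}(2) the set
$\theta(h,z_px)=\{p\}\cdot x$ is non-empty, that is, $x\in\Ls(p)$. Thus
$\beta(p)$ determines the class and the safe language of $p$, and $\beta$ is
injective by Lemma~\ref{lem:structure}(2).
\end{proof}

\section{Passive Learning}\label{sec:learning}

We use the model of~\cite{LW25}. A \emph{sample} $S$ consists of two finite sets
$S^+,S^-\subseteq\Sigma^*\times\Sigma^+$. A pair $(u,v)$ stands for $uv^\omega$,
and no word is represented in both sets. The size $\|S\|$ is the total length of
all pairs. The sample is \emph{consistent} with a language, or with an automaton
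accepting it, if the language contains all words of $S^+$ and none of $S^-$. An
\emph{extension} of $S$ is obtained by adding pairs to $S^+$ and $S^-$. All
polynomials below are independent of $L$. The alphabet may be fixed or given
with the sample.

\begin{thm}[\cite{LW25}]\label{thm:main}
There is an algorithm $\mathit{Learn}$ with the following properties.
\begin{enumerate}
\item On every sample $S$ it returns, in time polynomial in $\|S\|+|\Sigma|$, a
history-deterministic co-Büchi automaton consistent with $S$.
\item For every co-Büchi language $L$ there is a sample $S_L$ consistent with
$L$, of size polynomial in the size of $\AL$, such that $\mathit{Learn}$ returns
the same copy of $\AL$ on every extension of $S_L$ consistent with $L$.
\end{enumerate}
\end{thm}

\subsection{Overview and queries}\label{sub:overview}

We first give an idealized deterministic algorithm that does not know $n$ and
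has access to $L$ only through \emph{queries}
\[
  \textbf{find } x:\ \varphi \qquad\text{or}\qquad \textbf{find } (x,y):\ \varphi .
\]
The answer is the smallest solution of the condition $\varphi$, or ``none''.
Solutions are ordered by total length, and then lexicographically. Conditions
must meet two requirements.
\begin{itemize}
\item A fixed procedure evaluates $\varphi$ in polynomial time from the
candidate and the current data of the algorithm. It may \emph{test} pairs
$(u,v)\in\Sigma^*\times\Sigma^+$, that is, ask whether $uv^\omega\in L$.
\item Each non-empty word of a solution is a suffix of $u$ or of $v$, for some
pair $(u,v)$ tested when $\varphi$ is evaluated on this solution.
\end{itemize}
Both will be evident for our queries. Note that, once the frame $\sim_L$ is
known, deciding whether $(u,v)$ is good takes at most one test, that of $(u,v)$
itself.

The \emph{cost} of a run is its number of steps, where a query is charged only
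for evaluating $\varphi$ on the answer, and one step if the answer is ``none''.
We will see that a sample can answer all queries of a run as soon as it contains
the pairs tested in these evaluations. So the aim is to compute $\A$ at
\emph{polynomial cost}. For a subroutine this means polynomial in $n$,
$|\Sigma|$ and the length of its arguments. In particular, every solvable query
must have a short solution.

\subsection{The frame and the components}\label{sub:components}

\begin{lem}\label{lem:frame}
The frame $\sim_L$, with a representative shorter than $n$ for each class, can
be computed at polynomial cost.
\end{lem}
\begin{proof}
Breadth-first search from $\e$ does this if we can decide whether $u\sim_L u'$.
For that we ask
\[
  \textbf{find } (s,t):\ t\ne\e \text{ and exactly one of }
  ust^\omega,\ u'st^\omega \text{ is in } L .
\]
There is no solution if $u\sim_L u'$. Otherwise, say $uw\in L$ and $u'w\notin L$.
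We show that there is a short solution.

Fix an infinite thread on $uw$. There are $q$ and $c$ such that, for infinitely
many prefixes $h$ of $w$, this thread is at $q$ after $uh$, and $[u'h]=c$. Fix
one such $h$. The segments of $w$ from $h$ to the later such prefixes belong to
the set $K$ of Lemma~\ref{lem:pump}. No state of $Q_c$ reads all of them,
because $u'w$ has no infinite thread. So the word $t\in K$ from that lemma has
$Q_c\cdot t=\emptyset$, and in particular $t\ne\e$. Choose $s$ with $|s|<n^2$,
$[us]=[uh]$ and $[u's]=c$. By Lemma~\ref{lem:theta}(1), $(us,t)$ is good and
$(u's,t)$ is not. As $u'st\sim_L u's$, this means that $ust^\omega\in L$ and
$u'st^\omega\notin L$.
\end{proof}

A pointed pair lets us make experiments on a single state of $\A$.

\begin{lem}\label{lem:experiment}
Suppose that $\theta(u,z)=\{q\}$. Then $(u,zx)$ is good iff $q\cdot x\in Q_{[u]}$
and $q\cdot xz=q$.
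\end{lem}
\begin{proof}
If $(u,zx)$ is good, then some $p\in Q_{[u]}$ reads all powers of $zx$. We have
$p\cdot z=q$ and $q\cdot x\in Q_{[uzx]}=Q_{[u]}$, hence
$q\cdot xz\in\theta(u,z)=\{q\}$. Conversely, the two conditions say that $zx$
fixes the state $q\cdot x$ of $Q_{[u]}$.
\end{proof}

For a pointed pair $(u,z)$, let $C(u,z)$ be the component of $\A$ that contains
$\theta(u,z)$, together with its $2$-transitions and the classes of its states.

\begin{lem}\label{lem:component}
Given the frame and a pointed pair $(u,z)$, a copy of $C(u,z)$ can be computed
at polynomial cost.
\end{lem}
\begin{proof}
Let $\theta(u,z)=\{q\}$. We do a breadth-first search from $q$, representing the
state $q\cdot x$, whose class is $[uzx]$, by the word $x$. By
Lemma~\ref{lem:theta}(2), the query ``\textbf{find} $s$: $(u,zxs)$ is good''
tells at polynomial cost whether $q\cdot x$ is defined. To compare two states
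$q\cdot x$ and $q\cdot x'$ of the same class we ask
\[
  \textbf{find } s:\ \text{exactly one of } (u,zxs),\ (u,zx's) \text{ is good}.
\]
If the states are equal, there is no solution by Lemma~\ref{lem:experiment}. If
they differ, take $r\in Q_{[u]}$ with $r\cdot z=q$. By
Lemma~\ref{lem:structure}(4), some $s$ with $|s|\le 2n^2$ leads one of them to
$r$ and is not read by the other. By Lemma~\ref{lem:experiment} this $s$ is a
solution.
\end{proof}

\subsection{Idealized learning algorithm}

The algorithm is shown in Listing~\ref{lst:ideal}. It uses a function
$\FindPointed$ with the following property, proved in Section~\ref{sub:pointed}.

\begin{prop}\label{prop:pointed}
Given the frame and a good pair $(u,v)$, the call $\FindPointed(u,v)$ returns at
polynomial cost a word $z$ such that $v$ is a prefix of $z$ and $(u,z)$ is
pointed.
\end{prop}

\begin{lstlisting}[caption={The idealized learner},label=lst:ideal]
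compute the frame $\sim_L$ and a set $R$ of representatives
$\Cc:=\emptyset$
for every $u\in R$:
    while $\textbf{find}$ $v$: $(u,v)$ is good and no state of class $[u]$ in $\Cc$ reads $v$
        $z:=\FindPointed(u,v)$
        add $C(u,z)$ to $\Cc$
return the automaton over $\sim_L$ with the states and $2$-transitions of $\Cc$
\end{lstlisting}

\begin{prop}\label{prop:ideal}
There is an increasing polynomial $F$ such that, for every co-Büchi language
$L$, the idealized learner returns a copy of $\AL$ at cost at most
$F(n+|\Sigma|)$.
\end{prop}
\begin{proof}
The invariant is that $\Cc$ consists of copies of distinct components of $\A$.
Since $v$ is a prefix of $z$, the component $C(u,z)$ contains a state of class
$[u]$ that reads $v$. So it is new. This preserves the invariant and shows that
lines 5 and 6 are executed at most $n$ times.

If $\Cc$ misses a state $p\in Q_{[u]}$, then $z_p$ solves the query in line 4:
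it fixes $p$, and every state of $Q_{[u]}$ that reads it is in the component of
$p$. If $\Cc$ contains all of $Q_{[u]}$, there is no solution by
Lemma~\ref{lem:theta}(1). Hence all answers in line 4 have length at most
$4n^4$, and in the end $\Cc$ contains all of $\A$. The claim follows from
Lemmas~\ref{lem:frame} and~\ref{lem:component} and
Propositions~\ref{prop:iso} and~\ref{prop:pointed}.
\end{proof}

\subsection{Finding a pointed pair}\label{sub:pointed}

We would like to find $x,y$ such that $(u,vx)$ and $(u,vy)$ are good and
$(u,xvy)\approx_L\bot$. The last condition says that $(u,xvyt)$ is not good for
any $t$, which is not allowed in a query. The function in
Listing~\ref{lst:pointed} requires it only for $t\in T\cup\{v\}$, with $T$
finite, and then checks the answer by a second query.

\begin{lstlisting}[caption={Prolonging a good pair to a pointed one},label=lst:pointed]
function $\FindPointed(u,v)$:
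    $T:=\emptyset$
    for $i=1,2,3,\dots$:
        $\textbf{find}$ $(x,y)$: $(u,vx)$, $(u,vy)$ are good, and no $(u,xvyt)$ with $t\in T\cup\{v\}$ is good
        if none, return $v$
        $w:=xvy$
        $\textbf{find}$ $s$: $(u,ws)$ is good
        if none, $v:=vy$
        else $T:=T\cup\{s(ws)^k : 0\le k<i\}$
\end{lstlisting}

\begin{exa}
Run $\FindPointed(\e,\e)$ on the language of Example~\ref{ex:running}. The first
round finds $(x,y)=(\mathtt a,\mathtt b)$, since $\mathtt a^\omega$ and
$\mathtt b^\omega$ are in $L$ and $(\mathtt{ab})^\omega$ is not. This is a wrong
guess: line 7 finds $s=\mathtt c$, and $T$ becomes $\{\mathtt c\}$. Now $T$
contains a word leading from $q$ to $p$. The second round finds
$(\mathtt b,\mathtt a)$. This time there is no $s$, so $v$ becomes $\mathtt a$.
The third round returns $\mathtt a$, and indeed $\theta(\e,\mathtt a)=\{p\}$.
\end{exa}

\begin{lem}\label{lem:split}
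Let $(u,v)$ be good, and let $T$ be any finite set of words. If $(u,v)$ is
pointed, then the query in line 4 has no solution. Otherwise it has a solution
with $|xy|\le 7n^4$.
\end{lem}
\begin{proof}
Suppose that $\theta(u,v)=\{q\}$ and that $(u,vx)$ and $(u,vy)$ are good. By
Lemma~\ref{lem:experiment}, both $xv$ and $yv$ fix $q$. As
$q\in Q_{[uv]}=Q_{[u]}$, the pair $(u,xvyv)$ is good. So the condition fails for
$t=v$.

If $(u,v)$ is not pointed, then $\theta(u,v)\subseteq Q_{[u]}$ contains two
distinct states, by Lemma~\ref{lem:theta}. Name them $p$ and $q$ as in
Lemma~\ref{lem:structure}(4), and write $p=p'\cdot v$ and $q=q'\cdot v$ with
$p',q'\in Q_{[u]}$. Take $y$ with $q\cdot y=q'$, $p\cdot y$ undefined, and
$|y|\le 2n^2$. Take $x=x_0z_{p'}$, where $p\cdot x_0=p'$ and $|x_0|<n$. Then
$vx$ fixes $p'$ and $vy$ fixes $q'$, so $(u,vx)$ and $(u,vy)$ are good. Moreover
$\theta(u,x)=\{p'\}$, and hence $\theta(u,xvy)=\{p\}\cdot y=\emptyset$. So
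$(u,xvyt)$ is not good for any $t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pointed}]
The pair $(u,v)$ stays good and $v$ is only ever prolonged. So by
Lemma~\ref{lem:split} the result is as required, if there is one. We count the
rounds.

\emph{Every execution of line 8 decreases $|\theta(u,v)|$.} Since $(u,vx)$ is
good, some $r\in Q_{[u]}$ reads all powers of $vx$. Both $r\cdot v$ and
$r\cdot vx$ are in $Q_{[u]}$, so the state $r\cdot vxv$ belongs to
$\theta(u,xv)$ and to $\theta(u,v)$. It does not read $y$, because the answer
``none'' in line 7 means that $\theta(u,xvy)=\emptyset$. Hence
$\theta(u,vy)=\theta(u,v)\cdot y$ has fewer elements than $\theta(u,v)$.

\emph{Every execution of line 9 with $i\ge n$ enlarges the set}
\[
  E=\{(q,p)\in Q\times Q:\ q\cdot t=p \text{ for some } t\in T\}.
\]
Since $(u,ws)$ is good, some $(ws)^{k+1}$ with $0\le k<n$ fixes a state
$p\in Q_{[u]}$. Let $q=p\cdot w$. Then $q\cdot s(ws)^k=p$, so $(q,p)$ is in $E$
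after line 9. It was not in $E$ before. For if $q\cdot t=p$ with $t\in T$, then
$wt$ fixes $p$, so $(u,wt)$ is good, which line 4 excludes.

Thus line 8 is executed fewer than $n$ times and, as $E$ never shrinks, line 9
fewer than $n+n^2$ times. There are at most $n^2+2n$ rounds. Every answer
satisfies $|xy|\le 7n^4$ by Lemma~\ref{lem:split}, or $|s|<n$ by
Lemma~\ref{lem:theta}(2). So $v$ grows by at most $7n^5$ letters in total, and
$T$ consists of polynomially many words of polynomial length. The cost is
therefore polynomial.
\end{proof}

\subsection{Passive learning algorithm}

On a sample $S$, the algorithm $\mathit{Learn}$ runs the idealized learner and
answers its queries as follows. Let $W$ consist of $\e$ and all suffixes of the
words $u$ and $v$ with $(u,v)\in S^+\cup S^-$. The \emph{candidates} are the
elements of $W$, or of $W\times W$ for a query with two unknowns. The condition
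is evaluated on each candidate by looking up the tested pairs in $S$. A
candidate \emph{passes} if all tested pairs are present and the condition comes
out true. The answer is the smallest candidate that passes, or ``none''.

The simulation is stopped when its cost exceeds $F(\|S\|+|\Sigma|)$. If it ends
within this bound with an automaton over a frame, and this automaton is
consistent with $S$, then $\mathit{Learn}$ returns it. In all other cases
$\mathit{Learn}$ returns a deterministic automaton accepting exactly the words
of $S^+$. To build one, let $m=\|S\|$. After $m$ letters, any two words of $S^+$
have a common period of at most $m^2$. So distinct ones differ within their
first $m+m^2$ letters. Take the tree of the prefixes up to this length, attach
the appropriate cycle at each leaf, and give all these transitions rank $2$.
Send all missing transitions to a sink whose loops have rank $1$.

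\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) The output is consistent with $S$ by construction. It is deterministic, or
history-deterministic by Lemma~\ref{lem:threads}. The simulation makes
polynomially many steps, and each query has $O(\|S\|^2+1)$ candidates, each
evaluated in polynomial time. Whether an automaton accepts $uv^\omega$ is decided
in polynomial time by looking for a reachable safe cycle in its product with the
lasso $(u,v)$.

(2) Consider the run of the idealized learner on $L$. Let $S_L$ consist of all
pairs tested when the conditions of its queries are evaluated on their answers,
labeled according to $L$. Add one more correctly labeled pair of length $n$, so
that $\|S_L\|\ge n$. By Proposition~\ref{prop:ideal},
$\|S_L\|\le F(n+|\Sigma|)+n$.

Let $S$ be an extension of $S_L$ consistent with $L$. We show by induction that
the simulation on $S$ follows this run. Consider its next query. Since the labels
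in $S$ are correct, every candidate that passes is a true solution. So if there
is no solution, the answer is ``none''. If there is one, then all pairs tested
for the smallest solution are in $S_L$. This solution is therefore a candidate,
by the second requirement on conditions, and it passes. So it is the answer.

The run has cost at most $F(n+|\Sigma|)\le F(\|S\|+|\Sigma|)$, so the simulation
is not stopped. Its result is a copy of $\AL$ that does not depend on $S$. This
is an automaton over a frame and it is consistent with $S$, so $\mathit{Learn}$
returns it.
\end{proof}

\section{Conclusion}

We have reproved the congruence description and the learning theorem
of~\cite{LW25}, assuming only that co-Büchi automata can be determinized. The
simplification of the learner comes from the treatment of the universal
quantifier in $(u,v)\approx_L\bot$. A search may replace it by finitely many
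tests, because the set of tests needs to be corrected only $O(n^2)$ times.

We have not tried to optimize the degrees of the polynomials. Our queries are
not the usual membership and equivalence queries, so the argument does not
answer the question of active learning raised in~\cite{LW25}. It would be
interesting to know whether the same counting applies to the layered automata
of~\cite{CLW26}.

\end{document}
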